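# Acceleration selects the area law among curvature estimators of gravitational entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

The Weyl–Kretschmann estimator of gravitational entropy fails for rotating charged accelerating black holes, and it has been suggested that another curvature scalar could replace it. We decide this question for all continuous functions of the Riemann tensor. We require only that the horizon integral be unchanged by reversible transformations, that is, that it depend on the area and the string tensions alone. Without acceleration, every entropy–area relation is realized by exactly one orientation-independent estimator, which we construct. With acceleration, the estimator must be a constant plus a multiple of the Gaussian curvature of the horizon, up to an explicit infinite family of terms that integrate to zero. The entropy is then linear in the area. For orientation-independent estimators this rigidity already holds in any neighbourhood of a Schwarzschild–(anti-)de Sitter black hole. We also evaluate the original estimator for the charged $C$-metric and find the exact condition for it to exist on a rotating charged horizon.

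KEYWORDS: Gravitational entropy, Accelerating black holes, Area law.

## I. Introduction

The $C$-metric describes uniformly accelerated black holes [1]. It can be extended to include charge, rotation and a cosmological constant [2]. The acceleration is supplied by cosmic strings, whose tensions enter the first law as additional variables [3]. The resulting horizons have no equatorial symmetry, so they test a definition of entropy more severely than Kerr–Newman horizons do.

Penrose's Weyl curvature hypothesis [4] has motivated several such definitions. Rudjord, Grøn and Hervik [5] integrated over the horizon a scalar $P$ whose square is the ratio of the Weyl and Kretschmann scalars. Romero, Thomas and Pérez [6] applied this proposal to charged and rotating black holes, and introduced an alternative $P$ for the rotating case.

Guha and Chakraborty [7] carried both choices over to accelerating black holes. They recovered the area law for uncharged holes. For rotating charged holes their plots showed singularities in the entropy density, and they concluded that the definition should be modified. More recently, Panuco Liñan et al. [8] showed that the original estimator decreases when a Schwarzschild black hole is charged reversibly. They also suggested looking for a new $P$.

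Two other proposals use data beyond the curvature at a point. The Bel–Robinson entropy [9] depends on a frame, and in the frame examined in [10] it does not give the Kerr entropy. The density of Gregoris and Ong [11] contains a derivative of the Weyl tensor and gives the area law for static spherical black holes.

Within the framework of [5–8], the estimators have so far been tested one at a time. Here we determine all the estimators that are compatible with reversible transformations. Only the area and a Gauss–Bonnet term survive, so the repair sought in [7, 8] does not exist. These two terms are familiar from Lovelock gravity [12], and the second has been characterized among intrinsic horizon densities by invariance under deformations [13]. Our hypothesis is different. We allow any dependence on the area and on the spacetime curvature, and we use only a four-parameter family of exact solutions.

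Sec. II defines the estimators and Sec. III describes the black holes. Sec. IV states and proves the classification, together with exact results for the original estimator. Sec. V treats the local problem and the cosmological constant, and Sec. VI concludes.

## II. Gravitational Entropy

In [5–8] the entropy is the flux of the vector field $P\mathbf e_r$ through a cross-section of the horizon:

$$S_P=k_s\oint P\,dA=k_sA\,\langle P\rangle . \tag{1}$$

Here $k_s>0$ is a constant, $A$ is the area and $\langle\cdot\rangle$ is the area average. An angular component of the vector field, as considered in [6, 7], does not change this flux. The original choice is

$$P^2=\frac WK,\qquad W=C_{abcd}C^{abcd},\qquad K=R_{abcd}R^{abcd}, \tag{2}$$

and the alternative of [6] is $P=W$.

For the spacetimes below, the Riemann tensor at a point is determined by two Newman–Penrose scalars, $\Psi_2$ and $\Phi\equiv\Phi_{11}$. We call an **estimator** any continuous real function $P(\Psi_2,\Phi)$ on

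$$\mathcal C=\{(\Psi_2,\Phi):\ \Psi_2\in\mathbb C,\ \Phi\ge0\}\setminus\{(0,0)\}.$$

The origin is removed in order to admit ratios of invariants. Reversing the orientation of spacetime conjugates $\Psi_2$. We call $P$ **even** if it is unchanged by this operation, as are both choices above.

Reversible transformations connect Kerr–Newman black holes of equal area [14], so an entropy obeying the second law must be a function of the area [15]. For accelerating holes, the first law [3] shows that a reversible change at fixed string tensions again preserves the area. We therefore call $P$ **adiabatic** if $S_P$ takes the same value on any two holes that have the same area and the same tensions. No particular entropy–area relation is assumed.

## III. Accelerating Black Holes

### A. Metric and curvature

With $x=\cos\theta$, the metric is [2]

$$ds^2=\frac1{\Omega^2}\left[-\frac Q{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{Q}dr^2+\frac{\rho^2}{\mathcal P}d\theta^2+\frac{\mathcal P\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2\right], \tag{3}$$

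where $\phi$ has period $2\pi C$ and

$$\Omega=1-\alpha rx,\qquad \rho^2=r^2+a^2x^2,$$
$$\mathcal P=1-2\alpha mx+\alpha^2(a^2+e^2)x^2,\qquad Q=(r^2-2mr+a^2+e^2)(1-\alpha^2r^2).$$

The curvature scalars are [2]

$$\Psi_2=\left[-m(1-i\alpha a)+e^2\frac{1+\alpha rx}{r-iax}\right]\frac{\Omega^3}{(r+iax)^3},\qquad \Phi=\frac{e^2\Omega^4}{2\rho^4}. \tag{4}$$

They give $W=48\,\mathrm{Re}(\Psi_2^2)$ and $K=W+32\Phi^2$. For $e\ne0$ we put

$$z=\frac{\Psi_2}{2\Phi}=\frac{r-iax}{(r+iax)\,\Omega}\left[1+\alpha rx-\frac m{e^2}(1-i\alpha a)(r-iax)\right],\qquad \frac WK=\frac{6\,\mathrm{Re}(z^2)}{1+6\,\mathrm{Re}(z^2)} . \tag{5}$$

### B. The event horizon

We label a hole by its outer horizon radius $r_+$ and by

$$b=\alpha r_+,\qquad j=a/r_+,\qquad q=e^2/r_+^2,\qquad |b|<1,\quad \nu\equiv j^2+q<1 .$$

Then $2m=r_+(1+\nu)$. The area element is $(r_+^2+a^2)\,\Omega^{-2}dx\,d\phi$, and $A=4\pi Cr_+^2(1+j^2)/(1-b^2)$.

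At the poles $x=\pm1$ the cone angles are $2\pi(1-4\mu_\pm)=2\pi C\,\mathcal P(\pm1)$, where $\mu_\pm$ are the string tensions. The combinations

$$k_\pm=\frac{4\pi(1-4\mu_\pm)}{A}=\frac{(1-b^2)(1\mp b)(1\mp b\nu)}{r_+^2(1+j^2)} \tag{6}$$

do not depend on $C$, and neither does $\langle P\rangle$. Hence $P$ is adiabatic exactly when $\langle P\rangle$ is a function of $(k_+,k_-)$. This is so whether $C$ is left free or is chosen, as in [7], to make one half of the axis regular.

The horizon generators have no expansion or shear. The Gauss equation [16] therefore gives the Gaussian curvature of a cross-section as

$$\mathcal G=2\Phi-2\,\mathrm{Re}\,\Psi_2 . \tag{7}$$

We use (7) to define $\mathcal G$ on all of $\mathcal C$.

The coordinate $\zeta=(x-b)/(1-bx)$ is uniformly distributed on $[-1,1]$ with respect to area. With $\varphi=\phi/C$, the horizon metric is $(A/4\pi)(d\zeta^2/f+f\,d\varphi^2)$, where $f(\pm1)=0$ and $f'(\pm1)=\mp2(1-4\mu_\pm)$. Since $\mathcal G=-2\pi f''/A$, integration by parts gives

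$$\langle(1\pm\zeta)\,\mathcal G\rangle=k_\pm . \tag{8}$$

### C. Curvature at the poles

Let $q>0$, $u=1-ij$ and $\xi=\tfrac12(2+u-u^3/q)$. At $r=r_+$ and $x=\pm1$, Eqs. (4) and (5) reduce to

$$z_++1=\frac{1-ibj}{1-b}\,\xi,\qquad \bar z_-+1=\frac{1+ibj}{1+b}\,\xi,\qquad 2\Phi_\pm=\frac{q(1\mp b)^4}{r_+^2(1+j^2)^2}. \tag{9}$$

It follows that the invariant

$$\mathcal I=\frac{\Phi^3}{|\Psi_2+2\Phi|^4}=\frac1{16\,\Phi\,|z+1|^4} \tag{10}$$

takes the same value at the two poles. Equation (9) also gives

$$2q(1-b)\,\mathrm{Im}\,z_+=j\left[3-j^2+b(1-3j^2)-q(1+3b)\right]. \tag{11}$$

The bracket is affine in $q$. It is positive at $q=0$ and equals $2(1-b)$ at $q=1-j^2$. Thus $\mathrm{Im}\,z_+$ has the sign of $j$. Since $\bar z_-$ is obtained from $z_+$ by $b\to-b$, $\mathrm{Im}\,z_-$ has the opposite sign.

## IV. Analysis

By a **null term** we mean an estimator that equals $h(\mathcal I)\,\mathrm{Im}\,\Psi_2$ wherever $0<\mathcal I<\infty$, for some continuous function $h$. Our main result is the following.

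**Theorem 1.** *An estimator is adiabatic on the family (3) if and only if*

$$P=c_0+c_1\mathcal G+N\quad\text{on }\mathcal C, \tag{12}$$

*where $c_0,c_1$ are constants and $N$ is a null term. In that case*

$$S_P=k_s\left[c_0A+4\pi c_1(1-2\mu_+-2\mu_-)\right]. \tag{13}$$

*If $P$ is even, then $N=0$.*

Subsections A and B deal with the original estimator (2). Subsection C shows that Theorem 1 fails without acceleration, and subsections D and E prove it.

### A. The original estimator: non-rotating charged black hole

For $a=0$ we have $\Omega=(1-b^2)/(1+b\zeta)$ on the horizon, and

$$z=-1-\frac{1-3q}{2q\,\Omega},\qquad \mathcal G=\frac{(1-3q)\Omega^3+3q\,\Omega^4}{r_+^2}. \tag{14}$$

Thus $z$ is real and affine in $\zeta$, and (2) becomes $P=|z|/\sqrt{z^2+1/6}$. The integral left unevaluated in [7] is therefore

$$\frac{S_P}{k_sA}=\frac{\Gamma(z_+)-\Gamma(z_-)}{z_+-z_-},\qquad \Gamma(z)=\mathrm{sgn}(z)\left(\sqrt{z^2+\tfrac16}-\sqrt{\tfrac16}\right), \tag{15}$$

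with $z_\pm=-1-(1-3q)/[2q(1\mp b)]$. The quotient is read as a derivative when $z_+=z_-$.

This ratio is always less than one. It tends to one as $q\to0$, and it equals $\sqrt{6/7}$ at $q=1/3$ for every acceleration. The entropy is therefore not a fixed multiple of the area.

### B. The original estimator: rotating charged black hole

By reflections we may take $a>0$ and $\alpha\ge0$.

**Proposition 1.** *Let $e\ne0$. The estimator (2) is real and finite on the whole event horizon if and only if*

$$(1+j)(1-4j+j^2)-bj(1-j)(1+4j+j^2)\ \ge\ q\left[1-j+b(2-3j-j^2)\right]. \tag{16}$$

*If (16) holds, then $0\le P<1$ throughout $r_+\le r<1/\alpha$, and $a<m/2$. Whether or not it holds, $P^2$ has poles arbitrarily close to the ring singularity.*

*Proof.* Write (4) as $\Psi_2=-\Omega^3\rho^{-6}(r-iax)^2(\mathcal A-i\mathcal B)$, where

$$\mathcal A=mr-e^2-\alpha x(ma^2+e^2r),\qquad \mathcal B=ma(x+\alpha r).$$

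For $r\ge r_+$ we have $mr>e^2$, so $\mathcal A>0$ wherever $\mathcal B=0$. Hence $\Psi_2=-|\Psi_2|e^{-i\chi}\neq0$, with the continuous phase

$$\chi(r,x)=2\arctan(ax/r)+\arg(\mathcal A+i\mathcal B),$$

and $W=48|\Psi_2|^2\cos2\chi$. Direct differentiation gives

$$\mathcal A\mathcal B_x-\mathcal B\mathcal A_x=ma\left[mr-e^2+\alpha^2r(ma^2+e^2r)\right]>0,$$
$$(\mathcal A\mathcal B_r-\mathcal B\mathcal A_r)\big|_{x=1}=-m^2a(1+\alpha^2a^2)<0 .$$

So $\chi$ increases with $x$, and $\chi(r,1)$ decreases with $r$. At $x=-1$ we have $\mathcal A>0>\mathcal B$, with $\mathcal A$ no smaller and $|\mathcal B|$ no larger than at $x=1$. This gives $0<-\chi(r,-1)\le\chi(r,1)$. Consequently $|\chi|\le\chi_*\equiv\chi(r_+,1)$ throughout the region, and $\chi$ takes every value in $[0,\chi_*]$ on the horizon.

If $\chi_*\le\pi/4$, then $0\le W<K$ in the whole region. If $\chi_*>\pi/4$, the horizon contains a band, just beyond $\chi=\pi/4$, on which $W<0<K$. There $P$ is imaginary.

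By its definition $0<\chi_*<3\pi/2$, and (11) gives $\sin\chi_*>0$. Therefore $\chi_*\le\pi/4$ is equivalent to $\mathrm{Re}\,z_++\mathrm{Im}\,z_+\le0$. By (9), this inequality is (16).

At the north pole of the horizon $\mathcal A<mr_+$ and $\mathcal B\ge ma$, so $\chi_*>3\arctan j$. Thus (16) implies $j<2-\sqrt3$, and then $a/m<2j/(1+j^2)<1/2$.

Finally, put $r+iax=\epsilon e^{i\psi}$ with $|\psi|<\pi/2$. As $\epsilon\to0$, Eq. (5) gives $z\to e^{-2i\psi}$ uniformly, so $K/(32\Phi^2)\to1+6\cos4\psi$. Hence $K$ changes sign on every sufficiently small arc around the ring. At its zeros $W=-32\Phi^2\ne0$. ∎

The bound $a<m/2$ is sharp, as is seen by letting $q,b\to0$ in (16). The sign changes of $W$ are well known in Kerr spacetime [17], and have been studied for accelerating holes in [18]. Proposition 1 shows that the singularities plotted in [7] occur for all $ae\neq0$. It also shows that for $a\ge m/2$ any nonzero charge leaves the entropy itself undefined.

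### C. General estimators: non-accelerating black holes

Set $b=0$ and $C=1$, and let $\mathcal D\subset\mathcal C$ be the set of curvature values attained on Kerr–Newman horizons.

**Proposition 2.** *Let $F$ be any $C^1$ function on $(0,\infty)$, written as $F(A)=k_sA\,g(4\pi/A)$. There is exactly one continuous even function $P$ on $\mathcal D$ such that $S_P=F(A)$ for all Kerr–Newman holes. It is*

$$P=g(k)+g'(k)\,(\mathcal G-k), \tag{17}$$

*where $k(\Psi_2,\Phi)$ is the value of $4\pi/A$ for the unique hole that has this curvature at its north pole.*

*Proof.* We first show that the curvature at the pole determines the hole. With $\ell=r_+^{-2}(1+j^2)^{-2}$, this curvature is

$$2\Phi=q\ell,\qquad \mathcal G=\ell(1-3j^2),\qquad 2\,\mathrm{Im}\,\Psi_2=\ell j(3-j^2)-2\Phi j . \tag{18}$$

At fixed $\Phi$ the allowed region is $\ell>0$, $\ell(1-j^2)>2\Phi$. There

$$\frac{\partial(\mathcal G,\,2\,\mathrm{Im}\,\Psi_2)}{\partial(\ell,j)}=\ell\left[3(1+j^2)^2-q(1-3j^2)\right]>0 . \tag{19}$$

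The sign of $\mathrm{Im}\,\Psi_2$ is that of $j$, so we may take $j\ge0$. Each level curve of $\mathcal G$ in this region is connected, because $(1-j^2)/(1-3j^2)$ is monotone on each side of $j=1/\sqrt3$. (For $\mathcal G=0$ the curve is a half-line.) By (19), $\mathrm{Im}\,\Psi_2$ is strictly monotone along it. So (18) is injective and has a smooth inverse.

Now put $y=jx$, $w=1+iy$, $B=(1+j^2)/r_+^2$ and $E=q/r_+^2$. On the horizon

$$\Psi_2=-\frac{B+E}{2w^3}+\frac{E}{w^3\bar w},\qquad 2\Phi=\frac E{|w|^4},\qquad |y|\le|j| .$$

Decreasing $|j|$ at fixed $B$ and $E$ gives another allowed hole, whose horizon traces a shorter piece of the same curve in $\mathcal C$. Hence every point of $\mathcal D$ is a pole value. Along this family $k=B/(1+j^2)^2$.

For even $P$, the condition $S_P=F(A)$ reads $\int_0^jP\,dy=j\,g(k)$. This holds for all $j$ if and only if

$$P\big|_{y=j}=\frac{d}{dj}\big[j\,g(k)\big]=g(k)-\frac{4j^2}{1+j^2}\,k\,g'(k).$$

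By (18), $\mathcal G-k=-4j^2k/(1+j^2)$ at the pole, so this is (17). ∎

For example, logarithmic and power-law modifications of the area law are all realized by curvature estimators on Kerr–Newman horizons.

### D. General estimators: non-rotating accelerating black holes

Let $P$ be adiabatic. A Reissner–Nordström horizon has constant curvature with $\mathcal G=k_\pm$, and these curvatures fill the quadrant $\Psi_2<0$, $\Phi\ge0$. On this quadrant, therefore, $P=g(\mathcal G)$ for some continuous function $g$. We show that $g$ is affine.

Take $j=0$, a fixed $q<1$ and small $b$, so that the horizon curvature stays in the quadrant. Replace $(r_+,b)$ by

$$k=\frac{k_++k_-}2,\qquad t=\frac{3(k_--k_+)}{k_++k_-}=\frac{3b(1+q)}{1+qb^2}.$$

Adiabaticity says that $\langle g(\mathcal G)\rangle$ is independent of $q$ at fixed $k$ and $t$.

By (8), $k$ and $t$ fix the first two Legendre coefficients of $\mathcal G(\zeta)$ exactly. By (14), the $\zeta^2$ term of $\mathcal G/k$ is $6(1+2q)b^2\zeta^2$ to leading order. Hence

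$$\frac{\mathcal G}k-1=\varepsilon,\qquad \varepsilon=-t\zeta+c(q)\,t^2\,\frac{3\zeta^2-1}2+\eta,\qquad c(q)=\frac{4(1+2q)}{9(1+q)^2}, \tag{20}$$

where $\eta=O(t^3)$ is orthogonal to $1$ and $\zeta$. Up to errors $O(t^5)$,

$$\langle\varepsilon\rangle=0,\qquad \langle\varepsilon^2\rangle=\frac{t^2}3+\frac{c^2t^4}5,\qquad \langle\varepsilon^3\rangle=\frac{2c\,t^4}5,\qquad \langle\varepsilon^4\rangle=\frac{t^4}5 .$$

If $g$ is smooth, Taylor's theorem gives

$$\langle g(\mathcal G)\rangle=g+\frac{t^2}6k^2g''+t^4\left[\frac{c^2}{10}k^2g''+\frac c{15}k^3g'''+\frac1{120}k^4g''''\right]+O(t^5), \tag{21}$$

with $g$ and its derivatives evaluated at $k$. The bracket must be independent of $q$. Since $c(q)=\frac49\left[1-q^2/(1+q)^2\right]$ is strictly decreasing, the coefficient of $c^2$ must vanish. Thus $g''=0$.

If $g$ is only continuous, replace it by $\int g(\lambda\mathcal G)\,\omega(\lambda)\,d\lambda$, where $\omega$ is a smooth approximate identity concentrated near $\lambda=1$. Rescaling $r_+$ multiplies $\mathcal G$ and $k_\pm$ by a common factor, so this smooth function has the same property and is affine. Passing to the limit gives $g=c_0+c_1\mathcal G$.

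Now set $N=P-c_0-c_1\mathcal G$. By (8), $N$ is adiabatic. It vanishes on every horizon with $j=q=0$, since $\Psi_2<0$ there. By (6), those horizons realize every pair $k_\pm>0$. Consequently

$$\langle N\rangle=0\quad\text{for every hole of the family (3).} \tag{22}$$

### E. General estimators: rotating accelerating black holes

It remains to prove that (22) holds if and only if $N$ is a null term.

**Step 1: the curvature along the horizon.** Let $j,q>0$, and define

$$\tan\gamma=\frac bj,\qquad y=\frac{b+j^2x}{j(1-bx)},\qquad w=1+iy ,$$

with $|\gamma|<\pi/2$. Then $dy$ is proportional to the area element, and $y$ runs between $y_\pm=\tan(\gamma\pm\arctan j)$. Substitute into (4) the identities

$$\frac{1+ijx}{1-bx}=e^{-i\gamma}\cos\gamma\;w,\qquad 1+bx=(1-e^{-2i\gamma})(1-ijx)+e^{-2i\gamma}(1-bx).$$

The result is

$$\Psi_2=E\left(-\frac M{w^3}+\frac1{w^3\bar w}\right),\qquad 2\Phi=\frac E{|w|^4}, \tag{23}$$

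$$E=\frac q{r_+^2\cos^4\gamma},\qquad M=e^{3i\gamma}\cos\gamma\left[\frac{1+j^2+q}{2q}(1-ibj)-1+e^{-2i\gamma}\right]. \tag{24}$$

The vacuum analogue of (23) is known from the theory of type D horizons [19].

From (23) we find $z+1=(2-M\bar w^2)/w$. Introduce

$$\Pi(y)=\left|M-\frac2{\bar w^2}\right|^2=|M|^2-4\,\mathrm{Re}\frac M{w^2}+\frac4{|w|^4}.$$

Its derivative is $\Pi'=-8\,\mathrm{Im}(M/w^3)-16y/|w|^6$. Therefore

$$\mathrm{Im}\,\Psi_2=\frac E8\,\Pi'(y),\qquad \mathcal I=\frac1{8E\,\Pi^2},\qquad \Pi(y_+)=\Pi(y_-). \tag{25}$$

The last equality holds because $\mathcal I$ agrees at the two poles.

**Step 2: null terms satisfy (22).** Suppose $\Pi$ has no zero. By (25), $h(\mathcal I)\,\mathrm{Im}\,\Psi_2\,dy$ is the differential of a function of $\Pi$, and its integral from $y_-$ to $y_+$ vanishes.

For given $(b,j)$, the number $M$ moves along a straight line as $q$ varies. This line meets the cardioid $2/\bar w^2$ in finitely many points, so only finitely many values of $q$ are excluded. These values, and the cases $q=0$ and $j=0$, follow by continuity. The case $j<0$ follows by conjugation.

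**Step 3: a relation between the poles.** Assume (22). Start from a hole with $j,q>0$, keep $E$ and $M$ fixed, and move $y_\pm$ slightly while preserving $\Pi(y_+)=\Pi(y_-)$. We claim that the new interval is again the horizon of a hole in the family.

The new endpoints determine $(b,j)$. Regarded as a condition on $M$, the equation $\Pi(y_+)=\Pi(y_-)$ defines a real line, because $w_+^2\ne w_-^2$. Formula (24) is affine and non-constant in $1/q$, and by (25) its values lie on this line. It therefore parametrizes the whole line. Thus our fixed $M$ determines $q$, which is close to its original value and hence allowed. Finally, $E$ determines $r_+$. This proves the claim.

By (11), $\Pi'(y_\pm)\ne0$. Along the deformation we then have $dy_-/dy_+=\Pi'(y_+)/\Pi'(y_-)$. Differentiating $\int_{y_-}^{y_+}N\,dy=0$ gives

$$\frac{N}{\mathrm{Im}\,\Psi_2}\bigg|_{x=1}=\frac{N}{\mathrm{Im}\,\Psi_2}\bigg|_{x=-1}. \tag{26}$$

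**Step 4: the common value in (26) depends only on $\mathcal I$.** Fix $\mathcal I\in(0,\infty)$. By (10), a curvature value on this level set is specified by $z$. Each point of the connected set

$$U=\{(j,b,q):\ 0<j<1,\ |b|<1,\ 0<q<1-j^2\}$$

gives, for a unique $r_+$, a hole whose poles lie on the level set. The common value in (26) is thus a continuous function $H$ on $U$. It is a function of $z_+$ alone, and also a function of $z_-$ alone.

In the coordinates $(j,b,\ln q)$, define

$$X_\pm=\nabla\ln|z_\pm+1|\times\nabla\arg(z_\pm+1),\qquad D=\det\big(X_+,X_-,[X_+,X_-]\big).$$

The function $H$ is constant along the integral curves of both fields. The determinant $D$ is a rational function of $(j,b,q)$ with no poles in $U$.

We check that $D\not\equiv0$. We have $\xi=-(u^3/2q)\left[1-q(2+u)/u^3\right]$, and the bracket tends to $1$, with all its derivatives in these coordinates, as $q\to0$. Dropping it gives vector fields that are independent of $\ln q$, and it suffices to show that $D\neq0$ for those.

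Put $\sigma=\arctan j$ and $\delta=\arctan(bj)$. In this limit (9) gives

$$\arg\big(-(z_\pm+1)\big)=\mp\chi_\pm,\qquad \chi_\pm=3\sigma\pm\delta,\qquad \ln\left|\frac{z_++1}{z_-+1}\right|=\Delta\equiv\ln\frac{\sin(\sigma+\delta)}{\sin(\sigma-\delta)} .$$

Use $\chi_+$, $\chi_-$ and $L=\ln|z_-+1|$ as coordinates. Then $X_-$ and $X_+$ are nonzero multiples of

$$\partial_{\chi_+}\qquad\text{and}\qquad \partial_{\chi_-}-\frac{\partial\Delta}{\partial\chi_-}\,\partial_L ,$$

respectively. Since $\sigma\pm\delta=(2\chi_\pm-\chi_\mp)/3$, the commutator of these two fields is $-\partial_L$ multiplied by

$$\frac{\partial^2\Delta}{\partial\chi_+\partial\chi_-}=\frac29\left[\frac1{\sin^2(\sigma+\delta)}-\frac1{\sin^2(\sigma-\delta)}\right].$$

This is nonzero for $b\ne0$, so $D\not\equiv0$.

We now use the Chow–Rashevskii theorem [20]. It states that if smooth vector fields and their commutators span every tangent space of a connected manifold, then any two points are joined by a chain of integral curves of those fields. Hence $H$ is constant on each component of $\{D\ne0\}$. This set is dense in $U$, and it has finitely many components because it is semialgebraic. The continuous function $H$ therefore takes finitely many values on the connected set $U$. It is a constant, which we call $h(\mathcal I)$.

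**Step 5: the pole values are dense.** From (9),

$$z_+\to-\frac12+\frac{(1+j^2)(1+b)}{2(1-j^2)(1-b)}+\frac{ij}{1-j^2}\qquad\text{as }q\to1-j^2,$$

$$z_+\to-\frac{u^2}4\left(1+\frac{1+j^2}q\right)\qquad\text{as }b\to-1 .$$

The first family of limits covers the part of the upper half-plane with $\mathrm{Re}\,z>-\frac12$. The second covers the part with $\mathrm{Re}\,z<-\frac12$. The south poles give the complex conjugates.

By continuity, $N=h(\mathcal I)\,\mathrm{Im}\,\Psi_2$ on the entire level set. Evaluating at $z=i$ shows that $h$ is continuous. Thus $N$ is a null term.

Subsection D and Steps 3–5 show that every adiabatic estimator has the form (12). Conversely, Step 2 and Eq. (8) show that (12) implies (13), which depends only on the area and the tensions. A null term is odd under conjugation, so it vanishes when $P$ is even. This proves Theorem 1. ∎

## V. Discussions

Suppose that an adiabatic estimator vanishes whenever the Weyl tensor does, as the Weyl curvature hypothesis suggests. Then (12) gives $c_0=c_1=0$, and the entropy is identically zero.

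A conflict of this kind can already be seen at the extremal Reissner–Nordström horizon, where $\Psi_2=0$. One might hope to avoid it by restricting to small charge, spin and acceleration. The next result excludes this. It also applies to (2), which is not continuous on all of $\mathcal C$.

**Theorem 2.** *Fix the cosmological constant $\Lambda$, and let $\mathcal B_0$ be a Schwarzschild–(anti-)de Sitter black hole of positive mass. For $\Lambda=0$, it may be any subextremal Reissner–Nordström hole. Let $P$ be even and continuous near the horizon curvature of $\mathcal B_0$. Suppose that $P$ is adiabatic on some neighbourhood of $\mathcal B_0$ in the accelerating family. Then $P=c_0+c_1\mathcal G$ near that curvature value.*

*Proof.* First let $\Lambda=0$. The argument leading to (21) uses only small $b$, a short interval of $q$, and rescalings close to the identity. It therefore shows that $g$ is affine near the relevant value of $k$.

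Nearby Kerr–Newman holes have $k_+=k_-=k$, so they satisfy $\langle P\rangle=g(k)$. The differentiation in the proof of Proposition 2 is also local. It gives (17) at their poles, and for affine $g$ this reads $P=c_0+c_1\mathcal G$. By (19), these pole values fill a neighbourhood in $\mathcal C$.

For $\Lambda\ne0$, the metric (3) is modified by [2]

$$Q\to Q-\tfrac\Lambda3r^2(r^2+a^2),\qquad \mathcal P\to\mathcal P+\tfrac\Lambda3a^2x^2,$$

while (4) is unchanged. Define

$$\frac1{\tilde r^2}=\frac1{r_+^2}-\frac{\Lambda}{3(1-b^2)},\qquad \tilde q=\frac{e^2\tilde r^2}{r_+^4}.$$

The horizon condition becomes $2m/r_+^3=(1+j^2+\tilde q)/\tilde r^2$. Near $\mathcal B_0$ we therefore have $\tilde r^2>0$, and $(\tilde r,b,j,\tilde q)$ are local coordinates on the family.

By (4), the functions $\Psi_2(x)$ and $\Phi(x)$ on the horizon are those of the $\Lambda=0$ hole with these parameters. So is the normalized area element. Substitution in $k_\pm=4\pi C\,\mathcal P(\pm1)/A$ shows that $k_\pm$ exceed their values for that hole by $\Lambda/3$. The hypothesis is thus the same as for $\Lambda=0$, and so is the conclusion. ∎

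Neither (2) nor $P=W$ is of the form $c_0+c_1\mathcal G$ on any such neighbourhood. More generally, under the hypotheses of Theorem 2, an estimator built from the Weyl tensor alone is constant near the curvature of $\mathcal B_0$, because $\mathcal G$ contains $\Phi$. For $\Lambda=0$ the same holds for any dimensionless estimator, because $\mathcal G$ is not scale invariant.

These theorems concern horizon integrals of functions of the Riemann tensor at a point. They do not cover densities that contain derivatives of the curvature [11] or that depend on an observer [9].

## VI. Conclusions

We have classified all continuous curvature estimators whose entropy is invariant under reversible transformations of accelerating black holes. Kerr–Newman black holes allow an arbitrary entropy–area relation. Acceleration leaves only the area and a Gauss–Bonnet term, which is a constant at fixed string tensions. The remaining freedom in the estimator consists exactly of the terms $h(\mathcal I)\,\mathrm{Im}\,\Psi_2$, which contribute no entropy.

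For the original Weyl–Kretschmann estimator, Eq. (15) gives the entropy of the charged $C$-metric, and Eq. (16) is the exact condition for the entropy to exist on a rotating charged horizon. A different choice of $P$ can remove the singularities found in [7]. No continuous choice that vanishes with the Weyl tensor can give a nonzero entropy compatible with reversible transformations.
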